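\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ch}{\mathcal H}
\newcommand{\ce}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Locally finite $W$-graphs]{Local finiteness of $W$-graphs and degrees of
Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Coxeter groups of finite rank whose Kazhdan--Lusztig $W$-graph is
locally finite. They are the groups whose irreducible components are finite or of type
$\tilde A_1$, $\tilde A_2$ or $\tilde G_2$. The question goes back to Lusztig's work on
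type $\tilde B_2$, and had previously been studied for individual affine types. As a
consequence, we find that these are the only groups in which $\ell(w)-2\deg P_{1,w}$
tends to infinity with $w$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kazhdan and Lusztig \cite{KL79} attached to each Coxeter group $W$ a graph which governs
its cells and the corresponding representations of the Hecke algebra. The vertices are the
elements of $W$. Two elements $x<w$ are joined if the polynomial $P_{x,w}$ has the largest
permitted degree, $(\ell(w)-\ell(x)-1)/2$. When $W$ is infinite, a basic question about
this $W$-graph is whether it is locally finite, that is, whether every vertex has only
finitely many neighbors.

This question was taken up by Lusztig \cite{Lu96}, who found that the answer is negative
in type $\tilde B_2$. Wang \cite{Wa1} proved this using different examples (see \cite{BBP}
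for a discussion of the original ones), and showed in \cite{Wa2} that the answer is
positive in type $\tilde A_2$. To our recollection, Wang and coauthors have also obtained
negative answers in some further cases, in particular in type $\tilde A$. We know of no
earlier result deciding the question for all affine types, for type $\tilde G_2$, or for
the groups which are neither finite nor affine.

In this paper, we answer the question for every Coxeter group of finite rank. We prove that
\emph{the $W$-graph is locally finite if and only if each irreducible component of $W$ is
finite or of type $\tilde A_1$, $\tilde A_2$ or $\tilde G_2$}
(Theorem \ref{t:main}). In particular, type $\tilde G_2$ behaves like $\tilde A_2$ rather
than $\tilde B_2$, although its $W$-graph has edges whose ends differ arbitrarily much in
length (Remark \ref{r:long}).

We now explain how the proof goes. Write $\Delta(w)=\ell(w)-2\deg P_{1,w}$. In
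Section \ref{s:hecke} we show that local finiteness is equivalent to $\Delta(w)\to\infty$.
We also show that if the $W$-graph is locally finite, then a linear form on the Hecke algebra
decays along the standard basis exactly when it decays along the Kazhdan--Lusztig basis.

For affine Weyl groups, we apply this to Fourier coefficients of modules induced from
Steinberg characters. These modules are studied in Section \ref{s:induced}. If the finite
Dynkin diagram contains $A_3$ or $B_2$, then a tempered module maps nontrivially to a
non-tempered member of such a family. In Section \ref{s:nonlocal} we show that this is
incompatible with local finiteness. The remaining types are $\tilde A_1$, $\tilde A_2$ and
$\tilde G_2$. For $\tilde G_2$, we express enough of the Kazhdan--Lusztig basis by
Chebyshev polynomials and Weyl characters to deduce $\Delta(w)\to\infty$ from the
Plancherel formula (Section \ref{s:G2}).

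An irreducible group which is neither finite nor affine contains a parabolic subgroup
acting as a lattice on hyperbolic space. For such a lattice, local finiteness would force a
uniform bound on the valences among the elements of largest $a$-value. On the other hand,
geodesics which graze many walls give elements covering arbitrarily many others
(Section \ref{s:hyperbolic}).

\section{Hecke algebras and $W$-graphs} \label{s:hecke}

In this section we fix notation and reformulate local finiteness. Our main references are
\cite{Lu03} and \cite{EW}. Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and
``almost all'' means all but finitely many.

\subsection{The Kazhdan--Lusztig basis}
The Hecke algebra $\ch$ has a basis $T_w$ over $\Z[v^{\pm1}]$, with
$T_s^2=1+(v^{-1}-v)T_s$ for $s\in S$. Put $u=v+v^{-1}$. The Kazhdan--Lusztig basis and the
inverse polynomials are given by
$$
C_w=\sum_x p_{x,w}T_x,\qquad T_w=\sum_x(-1)^{\ell(w)-\ell(x)}q_{x,w}C_x ,
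$$
where $p_{x,w}=v^{\ell(w)-\ell(x)}P_{x,w}(v^{-2})$. Thus $C_s=T_s+v$ and $C_s^2=uC_s$. For
$x<w$, let $\mu(x,w)=\mu(w,x)$ be the coefficient of $v$ in $p_{x,w}$, and let $\mu$ be zero
on all other pairs. The edges of the $W$-graph are the pairs with $\mu\neq0$.

Write $C_xC_y=\sum_z h_{x,y,z}C_z$. Then $h_{x,y,z}$ is a polynomial in $u$ with the parity
of $\ell(x)+\ell(y)+\ell(z)$. As Laurent polynomials in $v$, both $p_{x,w}$ and
$h_{x,y,z}$ have non-negative coefficients \cite{EW}. So does
\begin{equation} \label{e:monotone}
p_{1,w}-v^{\ell(x)}p_{x,w},
\end{equation}
by the monotonicity theorem \cite{Pl}.

Let $\tau$ be the trace on $\ch$ with $\tau(T_xT_y)=\delta_{xy,1}$. Then $\Delta(w)$ is the
lowest exponent of $v$ in $\tau(C_w)=p_{1,w}$, and
\begin{equation} \label{e:pairing}
\tau(C_{y^{-1}}C_x)=\sum_z p_{z,y}p_{z,x}\in\delta_{x,y}+\mu(x,y)v+v^2\Z[v].
\end{equation}

\subsection{The $a$-function}
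We call $W$ \emph{bounded} if the structure constants of the basis $T_w$ have bounded
degree. Finite groups are bounded, and so are affine Weyl groups
\cite[Theorem 7.2]{Lu85}. Suppose $W$ is bounded. Let $a(z)=\max_{x,y}\deg h_{x,y,z}$, and
let $\gamma_{x,y}^z\ge0$ be the coefficient of $u^{a(z)}$ in $h_{x,y,z}$. The function $a$
is bounded, and $t_xt_y=\sum_z\gamma_{x,y}^zt_z$ defines an associative ring. We use the
following facts \cite[Chapters 13--15 and 18]{Lu03}.

\begin{enumerate}
\item[(A1)] We have $a(z)\le\Delta(z)$. The $C_z$ with $a(z)\ge i$ span an ideal
$\ch_{\ge i}$. In particular, $a(z)\le a(xzy)$ if the product $xzy$ is reduced.
\item[(A2)] We have $\gamma_{x,y}^z=\gamma_{x^{-1},z}^y=\gamma_{z,y^{-1}}^x$, and this is
zero unless $a(x)=a(y)=a(z)$.
\item[(A3)] Call $d$ \emph{distinguished} if $a(d)=\Delta(d)$. For each $x$ there is one
distinguished $d$ with $t_xt_d=t_x$, and $t_xt_{d'}=0$ for the other distinguished $d'$. If a
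reduced word for $x$ ends in a distinguished element with the same $a$-value as $x$, that
element is $d$. The same holds on the left.
\item[(A4)] Identify $\ch_{\ge i}/\ch_{\ge i+1}$ with the span of the $t_z$ with $a(z)=i$,
by $C_z\mapsto t_z$. Then left multiplication by $\ch$ commutes with right multiplication by
the $t_z$, and likewise with the sides exchanged.
\end{enumerate}

\subsection{A criterion for local finiteness}
The next lemma is a form of the Koszul property of Soergel bimodules. We include its
short derivation from known results.

\begin{Lem} \label{l:distance}
If $v^k$ occurs in $p_{x,w}$ or in $q_{x,w}$, then $x$ and $w$ are at distance at most $k$
in the $W$-graph.
\end{Lem}

\begin{proof}
Let $B_x$ be the indecomposable Soergel bimodules, and let $F_w$ be the minimal Rouquier
complex, whose class is $T_w$. By \cite[Theorem 6.9]{EW}, $F_w$ lies in non-negative
degrees, $F_w^0=B_w$, and $F_w^k$ is a sum of bimodules $B_x(k)$. So if $v^k$ occurs in
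$q_{x,w}$, then $B_x(k)$ is a summand of $F_w^k$.

Let $E_y$ be the inverse of $F_{y^{-1}}$. By \cite{LW}, in the homotopy category
$\operatorname{Hom}(F_w,E_y(j)[i])=0$ for all $j$ and all $i\ne0$. The product $E_yB_s$ is an
extension of grading shifts of $E_y$ and $E_{ys}$. Hence the same vanishing holds with $E_y$
replaced by a Bott--Samelson bimodule, and therefore by $B_x$.

Let $k\ge1$, and consider the projection $F_w^k\to B_x(k)$. If it killed the image of
$F_w^{k-1}$, it would be a chain map. It would then be null-homotopic, and so would factor
through the differential $F_w^k\to F_w^{k+1}$, contradicting minimality. Therefore some
summand $B_z(k-1)$ of $F_w^{k-1}$ maps nontrivially to $B_x(k)$. By Soergel's Hom formula and
\eqref{e:pairing}, $\mu(x,z)\ne0$. Induction on $k$ proves the assertion for $q_{x,w}$. The
assertion for $p_{x,w}$ follows by induction on $\ell(w)$ from
$\sum_z(-1)^{\ell(w)-\ell(z)}p_{x,z}q_{z,w}=\delta_{x,w}$.
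\end{proof}

\begin{Prop} \label{p:criterion}
The $W$-graph is locally finite if and only if, for each $k$, only finitely many $w$
satisfy $\Delta(w)\le k$.
\end{Prop}

\begin{proof}
By Lemma \ref{l:distance}, $w$ is within distance $\Delta(w)$ of $1$. This gives one
implication. Conversely, if $x<w$ and $\mu(x,w)\ne0$, then $\Delta(w)\le\ell(x)+1$ by
\eqref{e:monotone}.
\end{proof}

For a lattice $\Lambda$, let $\Q[\Lambda]((v))$ be the ring of formal Laurent series in $v$
whose coefficients are finite linear combinations of symbols $e^\gamma$, $\gamma\in\Lambda$.
We call a family $(r_w)$ in this ring \emph{null} if the exponents of $v$ in the $r_w$ have a
common lower bound, and each monomial $v^ke^\gamma$ occurs in only finitely many $r_w$.
Multiplication by a fixed element preserves null families. A family of vectors or matrices
is null if each entry is.

\begin{Lem} \label{l:null}
Suppose the $W$-graph is locally finite, and let $f:\ch\to\Q[\Lambda]((v))$ be
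$\Z[v^{\pm1}]$-linear. Then $(f(T_w))$ is null if and only if $(f(C_w))$ is null.
\end{Lem}

\begin{proof}
Suppose $(f(T_x))$ is null. Since $p_{x,w}\in\Z[v]$, the lower bound on exponents passes to
$f(C_w)=\sum_xp_{x,w}f(T_x)$. Given $v^ke^\gamma$, there are finitely many pairs $(x,i)$ with
$i\ge0$ such that $v^{k-i}e^\gamma$ occurs in $f(T_x)$. For each of them, $v^i$ occurs in only
finitely many $p_{x,w}$, by Lemma \ref{l:distance}. The converse is proved in the same way,
using $q_{x,w}$.
\end{proof}

\section{Induced modules for affine Hecke algebras} \label{s:induced}

In this section we prove two estimates for modules induced from Steinberg characters. They
are formal versions of familiar facts about tempered representations and wave packets
(compare \cite{Op}).

\subsection{Definitions}
Let $\Phi$ be an irreducible reduced root system with simple roots $\Pi$, root lattice $Q$
and Weyl group $W_f$. Let $W=W_f\ltimes Q$; every irreducible affine Weyl group has this form.
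We use the Bernstein presentation of $\ch$ \cite{Lu89}. There are elements $\theta_\lambda$
$(\lambda\in Q)$ with $\theta_\lambda\theta_{\lambda'}=\theta_{\lambda+\lambda'}$. For dominant
$\lambda$, $\theta_\lambda$ is the standard basis element of the translation by $\lambda$.
For $\alpha\in\Pi$ and $s=s_\alpha$,
$$
T_s\theta_\lambda-\theta_{s\lambda}T_s
=(v^{-1}-v)\frac{\theta_\lambda-\theta_{s\lambda}}{1-\theta_{-\alpha}}.
$$
The intertwiners $\phi_s=T_s(1-\theta_{-\alpha})-(v^{-1}-v)$ satisfy the braid relations, so
they define $\phi_y$ for $y\in W_f$. Moreover,
\begin{equation} \label{e:intertwiner}
\phi_y\theta_\lambda=\theta_{y\lambda}\phi_y,\qquad
\phi_s^2=(v^{-1}-v\theta_\alpha)(v^{-1}-v\theta_{-\alpha}).
\end{equation}
Each double coset $W_fwW_f$ contains a translation by a dominant $\lambda$. Comparing $w$ and
this translation with the shortest element of the double coset, we get
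\begin{equation} \label{e:cartan}
T_w=h\,\theta_\lambda\,h',
\end{equation}
where $h$ and $h'$ belong to a fixed finite set of invertible elements of $\ch$.

For $J\subseteq\Pi$, let $\Phi_J$ be the root subsystem generated by $J$, and let $\kappa_J$
be the sum of its positive coroots. Put $\Lambda_J=Q/\Z J$ and
$R_J=\Z[v^{\pm1}][\Lambda_J]$, and write $[\lambda]$ for the class of $\lambda$. The subalgebra
generated by all the $\theta_\lambda$ and the $T_{s_\alpha}$ $(\alpha\in J)$ acts on $R_J$ by
$$
T_{s_\alpha}\mapsto-v,\qquad
\theta_\lambda\mapsto\eta_J(\lambda):=v^{\langle\lambda,\kappa_J\rangle}e^{[\lambda]}.
$$
Let $M_J$ be the induced $\ch$-module. It is free over $R_J$, with basis $T_y\otimes1$, where
$y$ runs over the set $W^J$ of elements of $W_f$ which keep $J$ positive. Let $\pi_J(h)$ be the
matrix of $h\in\ch$ in this basis. The matrices $\pi_J(\theta_\lambda)$ are triangular, with
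diagonal entries $\eta_J(y^{-1}\lambda)$.

If $\lambda$ is dominant, then $y^{-1}\lambda$ pairs non-negatively with the coroots of $J$.
Consequently:
\begin{equation} \label{e:exponents}
\parbox{0.85\textwidth}{for $y\in W^J$ and $\lambda$ dominant, the exponent of $v$ in
$\eta_J(y^{-1}\lambda)$ is non-negative, and each monomial arises from only finitely many
such $\lambda$.}
\end{equation}

\subsection{Estimates}

\begin{Lem} \label{l:bounded}
The exponents of $v$ in the entries of $\pi_J(C_w)$ lie in a finite interval independent of
$w$.
\end{Lem}

\begin{proof}
The monoid of dominant elements of $Q$ is finitely generated. For each generator $\lambda$,
the characteristic polynomial of $\pi_J(\theta_\lambda)$ has coefficients in
$\Z[v][\Lambda_J]$, by \eqref{e:exponents}. By the Cayley--Hamilton theorem, the
$\pi_J(\theta_\lambda)$ for all dominant $\lambda$ lie in one finitely generated
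$\Z[v][\Lambda_J]$-module. By \eqref{e:cartan}, the exponents in $\pi_J(T_w)$ are bounded
below, and hence so are those in $\pi_J(C_w)$.

The same argument, applied to $\theta_{-\lambda}$ and $\Z[v^{-1}][\Lambda_J]$, bounds the
exponents in $\pi_J(T_w^{-1})$ from above. Bar invariance gives
$C_w=\sum_xp_{x,w}(v^{-1})T_{x^{-1}}^{-1}$, and the upper bound follows.
\end{proof}

\begin{Lem} \label{l:decay}
There is a nonzero $f\in\Z[\Lambda_J]$ such that $(f\,\pi_J(T_w))_{w\in W}$ is null.
\end{Lem}

\begin{proof}
An element of $W_f$ acting trivially on $\Lambda_J$ lies in the Weyl group of $\Phi_J$. So
the characters $\eta_J\circ y^{-1}$ $(y\in W^J)$ are distinct, and over the fraction field of
$R_J$ we have
$$
\pi_J(\theta_\lambda)=\sum_{y\in W^J}\eta_J(y^{-1}\lambda)\,E_y
$$
for certain projections $E_y$. For each pair of these characters, choose a $\lambda$ on which
they differ. Lagrange interpolation then expresses the $E_y$ with denominators which are
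products of nonzero binomials $v^ie^\gamma-v^je^{\gamma'}$. If $i\ne j$, such a binomial is a
unit of $\Q[\Lambda_J]((v))$. If $i=j$, it is a unit times an element of $\Z[\Lambda_J]$.
Hence, for some nonzero $f\in\Z[\Lambda_J]$, all the $fE_y$ have entries in
$\Q[\Lambda_J]((v))$. Now apply \eqref{e:exponents} and \eqref{e:cartan}.
\end{proof}

\section{Affine Weyl groups whose diagrams contain $A_3$ or $B_2$} \label{s:nonlocal}

We keep the notation of Section \ref{s:induced}. In this section we treat all but three of
the affine types at once.

\begin{Thm} \label{t:nonlocal}
If $\Phi$ is not of type $A_1$, $A_2$ or $G_2$, then the $W$-graph is not locally finite.
\end{Thm}

\begin{proof}
There is a subset $K\subseteq\Pi$ of type $A_3$ or $B_2$. In type $A_3$ write
$\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, and in type $B_2$ write
$\alpha_1=\varepsilon_1-\varepsilon_2$, $\alpha_2=\varepsilon_2$. The following table defines
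subsets $J,J'\subset K$, an element $\nu$ of the coroot lattice of $\Phi_K$, an element
$x\in W^J$, and an element $\lambda_0\in\Z K$.
$$
\begin{array}{c|c|c}
 & A_3 & B_2\\ \hline
J & \{\alpha_1,\alpha_3\} & \{\alpha_1\}\\
J' & \{\alpha_1,\alpha_2\} & \{\alpha_2\}\\
\nu & (-1,-1,1,1) & (-1,-1)\\
\kappa_J+\nu & (0,-2,2,0) & (0,-2)\\
x & s_1s_2 & s_2\\
x(\kappa_J+\nu)=\kappa_{J'} & (2,0,-2,0) & (0,2)\\
\lambda_0 & (1,1,1,-3) & (1,0)
\end{array}
$$
Since $\nu$ is orthogonal to $J$, there is a $\Z[v^{\pm1}]$-algebra map
$$
\sigma:R_J\to R_K,\qquad e^{[\lambda]}\mapsto v^{\langle\lambda,\nu\rangle}e^{[\lambda]}.
$$
Since $\nu$ is not orthogonal to the root in $K\setminus J$, the monomials $\sigma(e^\gamma)$
$(\gamma\in\Lambda_J)$ are distinct. Let $M=M_J\otimes_\sigma R_K$. Its generator $m_0$ has
weight $\lambda\mapsto v^{\langle\lambda,\kappa_J+\nu\rangle}e^{[\lambda]}$ for the
$\theta_\lambda$.

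\smallskip\noindent
{\bf Step 1}: \emph{A submodule of $M$ on which the exponents are bounded.} Put
$m=\phi_xm_0$. Its coordinate at $T_x\otimes1$ is $(1-v^4)(1-v^2)$ in type $A_3$ and $1-v^2$ in
type $B_2$, so $m\ne0$. Its weight is
$\lambda\mapsto v^{\langle\lambda,\kappa_{J'}\rangle}e^{[\lambda]}$.

On a vector on which $\theta_\alpha$ acts by $v^2$, the intertwiner $\phi_{s_\alpha}$ acts as
$(1-v^{-2})(T_{s_\alpha}+v)$. In particular $\phi_{s_1}m_0=0$. In type $B_2$, we have
$\phi_{s_2}m=\phi_{s_2}^2m_0=0$ by \eqref{e:intertwiner}. In type $A_3$, we have
$\phi_{s_1}m=\phi_{s_1}^2\phi_{s_2}m_0=0$ for the same reason, and
$\phi_{s_2}m=\phi_{s_1}\phi_{s_2}\phi_{s_1}m_0=0$. Thus $T_{s_\alpha}m=-vm$ for all
$\alpha\in J'$.

Therefore there is an $\ch$-module map $M_{J'}\to M$ which takes the generator to $m$, and
which is semilinear for the projection $R_{J'}\to R_K$, $e^{[\lambda]}\mapsto e^{[\lambda]}$.
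This projection does not change exponents of $v$. By Lemma \ref{l:bounded} for $J'$, for each
fixed $m'\in\ch m$ the exponents of $v$ in $C_wm'$ are bounded independently of $w$.

\smallskip\noindent
{\bf Step 2}: \emph{A vector fixed by infinitely many $T_w$.} Let $y\in W_f$ be the shortest
element such that $\lambda_1=y\lambda_0$ is dominant, and put $m'=\phi_ym$. The inversions of
$y$ are the positive roots $\beta$ with $\langle\lambda_0,\beta^\vee\rangle<0$. Since
$\lambda_0$ is dominant for $\Phi_K$, they satisfy $[\beta]\ne0$ in $\Lambda_K$. So when we
apply the factors $\phi_s$ of $\phi_y$ in turn, each $\phi_s^2$ acts by a nonzero scalar, by
\eqref{e:intertwiner}. Hence $m'\ne0$. As $[\lambda_0]=0$ in $\Lambda_K$ and
$\langle\lambda_0,\kappa_{J'}\rangle=0$, we have $\theta_{\lambda_1}m'=m'$. Thus
\begin{equation} \label{e:fixed}
T_wm'=m'\quad\text{whenever $w$ is the translation by $n\lambda_1$, $n\ge0$.}
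\end{equation}

\smallskip\noindent
{\bf Step 3}: \emph{The contradiction.} Suppose the $W$-graph is locally finite. By Lemmas
\ref{l:decay} and \ref{l:null}, the matrices $r_w=f\pi_J(C_w)$ form a null family, for some
nonzero $f\in\Z[\Lambda_J]$. By Lemma \ref{l:bounded}, their exponents of $v$ lie in a fixed
interval $[-N,N]$. A given monomial of $R_K$ is the image under $\sigma$ of only finitely many
monomials $v^ke^\gamma$ with $|k|\le N$. Hence it occurs in only finitely many of the matrices
$\sigma(r_w)$. The coordinates of $m'$ are Laurent polynomials, so the same is true of the
vectors
$$
\sigma(r_w)m'=\sigma(f)\,C_wm'.
$$
By Step 1, these vectors form a null family. By Lemma \ref{l:null}, so do the vectors
$\sigma(f)T_wm'$. Since $\sigma(f)\ne0$, this contradicts \eqref{e:fixed}.
\end{proof}

\section{The $W$-graph for affine $G_2$} \label{s:G2}

In this section $\Phi$ is of type $G_2$, and we prove the following theorem.

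\begin{Thm} \label{t:G2}
The $W$-graph of type $\tilde G_2$ is locally finite.
\end{Thm}

We realize $W$ on the plane with coordinates $(r_1,r_2)$. The walls are the lines on which one
of the six forms
\begin{equation} \label{e:forms}
r_1,\quad r_2,\quad r_1+r_2,\quad 2r_1+r_2,\quad 3r_1+r_2,\quad 3r_1+2r_2
\end{equation}
takes an integer value. The generators $s_1,s_2,s_0$ are the reflections in the sides $r_1=0$,
$r_2=0$, $3r_1+2r_2=1$ of the fundamental alcove $A_0$. Thus $s_0s_1$, $s_0s_2$ and $s_1s_2$
have orders $2$, $3$ and $6$. The reflection $s_1$ corresponds to the long simple root
$\alpha_1$ of $\Phi\subset Q$, and $s_2$ to the short simple root $\alpha_2$.

For dominant $\lambda\in Q$, let $\chi_\lambda\in\ch$ be the Weyl character, written in the
$\theta$'s. These elements are central and bar invariant \cite{Lu83a}, and their $\Z$-span is a
ring $Z\cong\Z[Q]^{W_f}$. We use three known results.

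\begin{enumerate}
\item[(G1)] There are five two-sided cells, with $a$-values $0,1,2,3,6$. The first two are
finite and the others are infinite \cite[\S11]{Lu85}. If $a(w)\ne6$, then $0<f<1$ on $wA_0$ for
one of the forms $f$ in \eqref{e:forms} \cite{Sh}.
\item[(G2)] There is a finite set of elements $x$ such that the products $\chi_\lambda C_x$, for
$\lambda$ dominant, are exactly the $C_w$ with $a(w)=6$ \cite{Xi}.
\item[(G3)] (The Plancherel formula \cite{Op}, \cite{Pa}.) Let $\CT$ denote the coefficient of
$e^0$. There are $k_J\in\Q(v)$ such that $\tau(h)$ is the sum of
$$
\sum_{J\subsetneq\Pi}k_J\,\CT\bigl(m_J\tr\pi_J(h)\bigr),\qquad
m_J=\prod_{\beta\in\Phi\setminus\Phi_J}\frac{1-\eta_J(\beta)}{1-v^2\eta_J(\beta)},
$$
and a fixed linear combination of the five discrete series characters. The discrete series are
the constituents of the cell modules of the two finite cells \cite{Lu83b}, so they vanish on
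$\ch_{\ge2}$.
\end{enumerate}

In (G3) we have $\langle\beta,\kappa_J\rangle\in\{0,\pm1,\pm3\}$, so $m_J$ lies in
$\Q[\Lambda_J]((v))$. For small $v>0$ this expansion converges on the compact torus, and $\CT$
is the integral which appears in the usual statement of the formula.

\subsection{Reductions}
Let $E$ be the set of $w\in W$ having both $s_0$ and $s_1$ as left descents and as right
descents. By (A1), $a\ge2$ on $E$.

\begin{Lem} \label{l:factor}
If $\ell(w)\ge22$, there is a reduced product $w=xzy$ with $z\in E$ and $\ell(x),\ell(y)\le9$.
\end{Lem}

\begin{proof}
It suffices to show that any element of length $11$ has a reduced word in which $s_0$ and $s_1$
are adjacent. Suppose they are not adjacent in a given reduced word. Then every second letter is
$s_2$. One of the letters in positions $3,\dots,9$ is $s_0$, since $s_1s_2$ has order $6$. As the
word is reduced, this letter is the center of a subword
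$s_1s_2s_0s_2s_1=s_1s_0s_2s_0s_1$.
\end{proof}

In this situation, positivity shows that $\tau(C_w)\le\tau(C_yC_xC_z)$ coefficientwise. The
right side is a combination of the $p_{x',z}$ with $\ell(x')\le18$, with coefficients from a
finite set. By \eqref{e:monotone} and Proposition \ref{p:criterion}, the theorem will follow once
we show that
\begin{equation} \label{e:goal}
\Delta(z)\to\infty\quad\text{as $z\to\infty$ in $E$.}
\end{equation}

For $n\ge0$, define involutions
$$
w_n=(s_0s_1s_2s_1s_2)^ns_0s_1,\qquad y_n=(s_0s_1s_2)^{n+1}s_0s_1.
$$

\begin{Lem} \label{l:rays}
These words are reduced, and they give all the $z\in E$ with $a(z)\ne6$. We have $a(w_n)=2$ and
$a(y_n)=3$, and $y_0$ is distinguished.
\end{Lem}

\begin{proof}
Let $p=(0,\frac12)$ be the vertex fixed by $s_0$ and $s_1$. An element $z\in E$ is determined by
$zp\in\frac12\Z^2$. The alcove $zA_0$ lies in the quadrant $r_1<0$, $3r_1+2r_2>1$, and both walls
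through $zp$ separate it from $A_0$. Suppose $a(z)\ne6$, and let $f$ be as in (G1). Then $f$ is one
of the middle four forms in \eqref{e:forms}, and $f(zp)$ cannot be $0$ or $1$. So
$f(zp)=\frac12=f(p)$. Inspecting these four lines through $p$, we find that
$$
zp=p+\tfrac n2(-1,3)\quad\text{or}\quad zp=p+\tfrac n2(-1,2),\qquad n\ge0.
$$
Now $s_0s_1s_2s_1s_2$ sends $(r_1,r_2)$ to $(-2r_1-r_2,\,1+3r_1+2r_2)$, and $s_0s_1s_2$ sends it
to $(-r_1-r_2,\,1+r_2)$. Their $n$th powers send $p$ to the two points above. For $n\ge1$, the open
segment from $p$ to $zp$ meets $5n-2$ (resp.\ $3n-2$) walls, and four more walls pass through its
ends. Hence the word for $w_n$ (resp.\ $y_{n-1}$), with its first two and last two letters removed,
is a reduced word for the shortest element of the double coset of $z$ under
$\langle s_0,s_1\rangle$. Since $z$ is longer by $4$, the first assertion follows.

The element $y_0=s_1s_0s_2s_0s_1$ contains $s_0s_2s_0$, and $y_nA_0$ lies in the strip
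$0<2r_1+r_2<1$. No alcove in such a strip has $a$-value $6$ \cite{Sh}, so $a(y_n)=3$ by (A1) and
(G1). The cell with $a=2$ is infinite, so by Lemma \ref{l:factor} it contains infinitely many
$w_n$. By (A1) it contains all of them. Finally, expanding in the basis $T_w$ shows that
$C_{y_0}=C_{s_1}C_{s_0s_2s_0}C_{s_1}$. Therefore $\tau(C_{y_0})=uv^4$, and $\Delta(y_0)=3$.
\end{proof}

\subsection{Chebyshev polynomials}
Let $\ch'$ be the $\Z[u]$-span of the $C_w$; it is the ring of bar invariant elements of $\ch$.
Let $L=\ch'\cap\ch_{\ge6}$, and put $\one=C_{s_0}C_{s_1}$. The $\Z[u]$-span of the $C_z$ with
$z\in E$ is $\ch'\cap\one\ch\cap\ch\one$. Since $\one^2=u^2\one$, it is a $Z$-algebra with unit
$\one$ under the product $h*h'=u^{-2}hh'$. Let $\ce$ be its image in $\ch'/L$. By
Lemma \ref{l:rays}, $\ce$ has a $\Z[u]$-basis consisting of the $C_{w_n}$ and the $C_{y_n}$, and
the latter span an ideal $I$. Write $Y=C_{y_0}$.

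Define polynomials $U_n(X)$ by $U_{-1}=0$, $U_0=1$ and $XU_n=U_{n+1}+U_{n-1}$.

\begin{Lem} \label{l:chebyshev}
There are an integer $k\ge0$ and $\Z[u]$-algebra maps $\psi_2,\psi_3:\ce\to\Z[u,X]$ with
\begin{align*}
\psi_2(C_{w_n})&=U_n(X), & \psi_2(C_{y_n})&=0,\\
\psi_3(C_{w_n})&=U_n(kX), & \psi_3(C_{y_n})&=(X+u)U_n(X).
\end{align*}
The kernel of $\psi_3$ consists of the $h$ with $h*Y=0$, and for all $h\in\ce$,
\begin{equation} \label{e:glue}
\psi_3(h)|_{X=-u}=\psi_2(h)|_{X=-ku}.
\end{equation}
\end{Lem}

\begin{proof}
By Lemma \ref{l:rays}, $C_{w_1}*C_{w_n}$ equals $C_{w_{n+1}}$ plus shorter terms, and
$Y*C_{y_n}$ equals $C_{y_{n+1}}$ plus shorter terms.

The coefficient of $C_{w_j}$ in $C_{w_1}*C_{w_n}$ is the integer $\gamma_{w_1,w_n}^{w_j}$. It is
symmetric in $j$ and $n$ by (A2), and it vanishes for $j=n$ by parity. Hence
$C_{w_1}*C_{w_n}\equiv C_{w_{n+1}}+C_{w_{n-1}}$ modulo $I$, where terms with index $-1$ are zero.
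This identifies $\ce/I$ with $\Z[u,X]$, and defines $\psi_2$.

As $y_0$ is distinguished, parity gives $Y*Y=C_{y_1}+uY$. By (A3) and (A4), $Y*C_{y_n}$
corresponds to $(t_{y_1}+u)t_{y_n}$. The argument of the previous paragraph now gives
$t_{y_1}t_{y_n}=t_{y_{n+1}}+t_{y_{n-1}}$. Thus $C_{y_n}=U_n(Y-u)*Y$. So $I$ is free on the
generator $Y$ over $\Z[u,X]$, where $X$ acts by multiplication by $Y-u$. Define $\psi_3$ by
$h*Y=\psi_3(h)Y$. This is an algebra map with the stated kernel and the stated values on the
$C_{y_n}$.

By (A2), $h_{w_n,y_0,y_j}$ has degree at most $2$, so $\psi_3(C_{w_n})\in\Z[X]$. For $n=1$, length
and parity allow only $j=1$. Hence $\psi_3(C_{w_1})=kX$, and $k\ge0$ by positivity. Modulo $X+u$,
the map $\psi_3$ kills $I$ and sends $C_{w_1}$ to $-ku$. This proves \eqref{e:glue}. A polynomial in
$\Z[X]$ is determined by its value at $X=-u$, so \eqref{e:glue} gives $\psi_3(C_{w_n})=U_n(kX)$.
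\end{proof}

We next compare $\psi_2$ and $\psi_3$ with the modules $M_J$ for $|J|=1$. Pairing with a coroot
orthogonal to $J$ identifies $\Lambda_J$ with $\Z$, so we may write
$R_J=\Z[v^{\pm1},\zeta^{\pm1}]$. Put $\hat\zeta=\zeta+\zeta^{-1}$.

\begin{Lem} \label{l:compare}
We have $k=1$. For $|J|=1$, the representation $\pi_J$ kills $L$. There is a sign $\epsilon$ such
that, under the substitution $X=\epsilon\hat\zeta$, the function $u^{-2}\tr\pi_J$ on $\ce$ equals
$\psi_2$ if $J=\{\alpha_2\}$ and $\psi_3$ if $J=\{\alpha_1\}$.
\end{Lem}

\begin{proof}
The scalars $\pi_J(\chi_\lambda)$ have unbounded degree in $v$. So (G2) and Lemma \ref{l:bounded}
imply $\pi_J(L)=0$.

At $v=\zeta=1$, the group $W$ acts on $M_J$ through $W_f$. The character is $6$ at the identity,
$-2$ at the three reflections conjugate to that of $J$, and $0$ elsewhere. The elements $\one$ and
$C_{s_0s_2s_0}$ are multiples of idempotents, so their ranks can be computed from this character.
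The images of $s_0$ and $s_1$ in $W_f$ are orthogonal reflections in different classes. We find
that $\pi_J(\one)$ has rank $(6-2)/4=1$, and that $\pi_J(C_{s_0s_2s_0})=0$ for $J=\{\alpha_2\}$.

It follows that $\pi_J(h)=\omega(h)\pi_J(\one)$ for $h\in\ce$, where $\omega=u^{-2}\tr\pi_J$ is an
algebra map. If $h=h'\one$, then $\omega(h)$ is an eigenvalue of $\pi_J(h')$, so it lies in the
integrally closed domain $R_J$. By Lemma \ref{l:chebyshev}, $\omega$ factors through $\psi_2$ if
$\omega(Y)=0$, and through $\psi_3$ otherwise. Let $\xi\in R_J$ be the image of $X$. In either case,
Lemma \ref{l:bounded} shows that the exponents of $v$ in the $U_n(\xi)$ are bounded. Hence
$\xi\in\Z[\zeta^{\pm1}]$.

Let $\chi\in Z$ be the character of the seven-dimensional representation, whose weights are $0$ and
the short roots. Then
\begin{equation} \label{e:seven}
\omega(\chi\one)=
\begin{cases}
u^2-1+u\hat\zeta, & J=\{\alpha_2\},\\
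\hat\zeta^2-1+u\hat\zeta, & J=\{\alpha_1\}.
\end{cases}
\end{equation}
This lies in $\Z[u,\xi]$, so the coefficient of $u$ gives $\hat\zeta\in\Z[\xi]$. Comparing leading
terms in $\zeta$, we see that $\hat\zeta=\epsilon_J\xi+c_J$ with $\epsilon_J=\pm1$ and $c_J\in\Z$.

Index these constants by $i$ when $J=\{\alpha_i\}$. For $J=\{\alpha_2\}$ we have $\omega(Y)=0$, so
$$
\psi_2(\chi\one)=u^2-1+u(\epsilon_2X+c_2).
$$
This is linear in $X$. So for $J=\{\alpha_1\}$, \eqref{e:seven} shows that $\omega$ cannot factor
through $\psi_2$, and
$$
\psi_3(\chi\one)=(\epsilon_1X+c_1)^2-1+u(\epsilon_1X+c_1).
$$
Substituting in \eqref{e:glue}, we obtain $c_1=c_2=0$ and $\epsilon_1=k\epsilon_2$. Since $k\ge0$,
the lemma follows.
\end{proof}

\subsection{The action of the center}
So far we have worked modulo $L$. The next proposition is an exact statement in $\ch$.

\begin{Prop} \label{p:center}
There is a finite set $F\subset\ch$ with the following property. For every $r$ and almost all
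$z\in E$, the element $C_z$ is a $\Z$-linear combination of products $\chi_\lambda f$ with $f\in F$
and $\|\lambda\|\ge r$.
\end{Prop}

\begin{proof}
For $a(z)=6$ this follows from (G2). For the $w_n$ and $y_n$, we first prove it in $\ce$ and then
lift it to $\ch$.

\smallskip\noindent
{\bf Step 1}: \emph{The $Z$-module $\ce$.} Choose a short root and a long root which are orthogonal.
Pairing with their coroots identifies $Q$ with $\{(i,j)\in\Z^2\mid i\equiv j\bmod 2\}$. So
$\Z[Q]\subset\Z[\zeta_1^{\pm1},\zeta_2^{\pm1}]$, and $Z$ becomes a subring of $B=\Z[b_1,b_2]$,
where $b_i=\zeta_i+\zeta_i^{-1}$. Each $g\in Z$ satisfies $g(-b_1,-b_2)=g(b_1,b_2)$. By
Lemma \ref{l:compare},
$$
\psi_2(g\one)=g(u,\epsilon X),\qquad \psi_3(g\one)=g(\epsilon X,u)=g(-X,-\epsilon u).
$$
Accordingly, identify the target of $\psi_2$ with $B$ by $(b_1,b_2)=(u,\epsilon X)$, and that of
$\psi_3$ by $(b_1,b_2)=(-X,-\epsilon u)$. By Lemma \ref{l:chebyshev} with $k=1$, the map
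$(\psi_2,\psi_3)$ is then an isomorphism of $Z$-modules from $\ce$ onto
$$
\{(g,g')\in B\times B\mid g\equiv g' \bmod (b_1+\epsilon b_2)\}.
$$
This is a $B$-module, so the action of $Z$ on $\ce$ extends to $B$. Here $\one$ corresponds to
$(1,1)$, $Y$ to $(0,-b_1-\epsilon b_2)$, and $C_{w_n}$ to $(U_n(\epsilon b_2),U_n(-b_1))$. The
generating function $\sum U_n(X)t^n=(1-Xt+t^2)^{-1}$ gives
$U_n(X)-U_n(X')=(X-X')\sum_{i+j=n-1}U_i(X)U_j(X')$. Therefore, in $\ce$,
\begin{equation} \label{e:explicit}
C_{y_n}=U_n(-b_1)Y,\qquad
C_{w_n}=U_n(\epsilon b_2)\one+\sum_{i+j=n-1}U_i(-b_1)U_j(\epsilon b_2)Y.
\end{equation}

\smallskip\noindent
{\bf Step 2}: \emph{Expansion in Weyl characters.} Let $D:\Z[Q]\to Z$ be the operator in the Weyl
character formula. Thus $D(e^\lambda)$ is $0$ or $\pm\chi_{\lambda'}$, with
$\|\lambda'+\rho\|=\|\lambda+\rho\|$. The ring $\Z[Q]$ is free over $Z$ \cite{St}, and the pairing
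$D(gg')$ is perfect \cite[Proposition 1.6]{KL87}. Taking dual bases $g_l$ and $g_l^*$, we have
$e^\lambda=\sum_lD(e^\lambda g_l^*)g_l$. So $e^\lambda$ is a $\Z$-linear combination of products
$\chi_{\lambda'}g_l$ with $\|\lambda'\|\ge\|\lambda\|-c$, for a constant $c$.

Each monomial $\zeta_1^i\zeta_2^j$ has the form $e^\lambda$ or $\zeta_1e^\lambda$. The Weyl operator
of type $A_1\times A_1$ is $B$-linear, and takes this monomial to $U_i(b_1)U_j(b_2)$. Hence
$U_i(b_1)U_j(b_2)$ is a $\Z$-linear combination of products $\chi_{\lambda'}g$, where $g$ lies in a
fixed finite subset of $B$ and the smallest $\|\lambda'\|$ tends to infinity with $i+j$. By
\eqref{e:explicit}, the proposition holds in $\ce\subset\ch'/L$.

\smallskip\noindent
{\bf Step 3}: \emph{Lifting.} It remains to find a $Z$-linear section of $\ch'\to\ch'/L$ whose image
contains every $C_z$ with $a(z)\ne6$. Define the degree of an element of $\ch'$ to be the largest
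degree in $u$ of its coordinates. Let $C_{\mathcal D}$ be the sum of the $C_d$ over the finitely many
distinguished $d$ with $a(d)=6$, and put
$$
L'=\{h\in\ch'\mid\deg(hC_{\mathcal D})<6\}.
$$
By (G2), $Z$ acts on the basis of $L$ by integer matrices, so $L'$ is a $Z$-submodule. By (A2), it
contains the $C_z$ with $a(z)\ne6$. By (A3), if $a(x)=6$, then $C_xC_{\mathcal D}$ equals $u^6C_x$
plus an element of degree less than $6$. Division with remainder therefore writes each element of
$L$ uniquely as $h_0C_{\mathcal D}+h_1$, with $h_0,h_1\in L$ and $\deg h_1<6$. Applying this to
$hC_{\mathcal D}$, we conclude that $\ch'=L\oplus L'$. This gives the required section.
\end{proof}

\subsection{Final verification}
We can now prove \eqref{e:goal}. Let $z\in E$. Since $a(z)\ge2$, the discrete series do not
contribute to $\tau(C_z)$ in (G3). It is enough to show that for each $J\subsetneq\Pi$, the family
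$(m_J\tr\pi_J(C_z))_{z\in E}$ is null.

Suppose $J=\varnothing$. Then $m_J$ is divisible in $\Q[Q]((v))$ by the Weyl denominator
$\prod_{\beta>0}(1-e^{-\beta})$. The product of this denominator with $\pi_J(\chi_\lambda)$ is
supported on $W_f(\lambda+\rho)-\rho$. So the assertion follows from Proposition \ref{p:center}.

Suppose $|J|=1$. The roots orthogonal to $J$ show that $m_J$ is divisible by $1-\zeta^2$. By
Lemma \ref{l:compare}, $\tr\pi_J(C_z)=0$ if $a(z)=6$. For $z=w_n$ or $y_n$, the trace is
$U_n(\epsilon\hat\zeta)$ times one of $0$, $u^2$ and $u^2(\epsilon\hat\zeta+u)$. The assertion
follows because
$$
(1-\zeta^2)U_n(\epsilon\hat\zeta)=\epsilon^n(\zeta^{-n}-\zeta^{n+2}).
$$
Theorem \ref{t:G2} is now proved. \hfill$\Box$

\begin{Rem} \label{r:long}
Since $k=1$, the element $C_{y_n}$ occurs in $C_{w_n}C_{y_0}$. So $w_n$ and $y_n$ are at distance at
most $\ell(y_0)=5$ in the $W$-graph, while $\ell(w_n)-\ell(y_n)=2n-3$. Thus local finiteness in type
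$\tilde G_2$ does not come from a bound on length differences along edges.
\end{Rem}

\section{Hyperbolic Coxeter groups} \label{s:hyperbolic}

In this section $W$ is hyperbolic in the sense of \cite[\S6.8]{Hu}. That is, $W$ is generated by the
reflections in the facets of a simplex $A_0$ of finite volume in hyperbolic space $\mathbb H^n$,
where $n=|S|-1\ge2$ (see \cite[Ch.~V, \S4, Exercises 12--13]{Bo}).

\begin{Thm} \label{t:hyperbolic}
The $W$-graph of a hyperbolic Coxeter group is not locally finite.
\end{Thm}

\subsection{Boundedness}
We need to know that $W$ is bounded. Chen and Hu \cite{CH} have announced this for all Coxeter
groups of finite rank. We give a geometric proof of the case we use.

\begin{Prop} \label{p:bounded}
A hyperbolic Coxeter group is bounded.
\end{Prop}

\begin{proof}
Expand $T_xT_y$ along a reduced word for $y$. The terms correspond to folded galleries of that type
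starting at $xA_0$, where a fold is allowed only at a wall separating the current chamber from $A_0$.
A gallery with $j$ folds contributes $(v^{-1}-v)^j$. So boundedness is equivalent to a bound on the
number of folds.

Use the reduced word given by a generic geodesic segment from $A_0$ to $yA_0$. A folded gallery is
then traced by a unit speed path $\gamma$, which is geodesic except that it bounces off a wall at
each fold. Choose a point $o$ in the interior of $A_0$ and not on $\gamma$. Each bounce takes place on
the side of the wall away from $o$.

\smallskip\noindent
{\bf Step 1}: \emph{A local bound.} We claim that there are $\varepsilon>0$ and $N$ such that any run
of consecutive folds whose walls pass within $\varepsilon$ of one point $q$ has at most $N$ members.

Consider the hyperboloid model, with roots of unit length, and suppose first that $q$ lies in the
closure of $A_0$. The hyperbolic sine of the distance from $q$ to the wall of a positive root is a
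linear function of the root. The simple roots form a basis, so for small $\varepsilon$, independent of
$q$, the set $S'$ of simple reflections whose walls are within $\varepsilon$ of $q$ is not all of $S$.
The nonzero coefficients of a positive root are at least $1$ \cite{Br}. Hence every wall within
$\varepsilon$ of $q$ is a wall of $\langle S'\rangle$.

For arbitrary $q$, the walls of the run therefore belong to a conjugate $W'$ of a proper standard
parabolic subgroup. Forgetting the other walls, we obtain a folded gallery of the same kind for $W'$,
with the chamber containing $o$ as base chamber. Since $W'$ is a product of finite and affine groups,
it is bounded. This proves the claim.

\smallskip\noindent
{\bf Step 2}: \emph{The shape of $\gamma$.} Let $r(t)=d(o,\gamma(t))$, and let $\vartheta(t)$ be the
angle between the velocity of $\gamma$ and the direction towards $o$. Between folds,
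$$
r'=-\cos\vartheta,\qquad\vartheta'=\sin\vartheta\,\coth r\ge\sin\vartheta,
$$
and $\vartheta$ increases at each fold. So $\log\tan(\vartheta/2)$ increases at rate at least $1$. Let
$t_0$ be the time at which $r$ is smallest. Then $r$ decreases before $t_0$ and increases after $t_0$.
For $t\ne t_0$, both one-sided values of $\vartheta$ satisfy
\begin{equation} \label{e:angle}
\sin\vartheta(t)\le2e^{-|t-t_0|}.
\end{equation}

Fix $R>0$ with $3e^{-R}<\varepsilon$. Consider a fold at a time $t$ with $|t-t_0|>R$, in a wall $H$.
Let $t_1$ be the time between $t$ and $t_0$ with $|t_1-t_0|=R$. Let $\varphi$ be the angle between $H$
and the segment $[\gamma(t),o]$. If $t<t_0$, then $H$ separates the outgoing velocity from the
direction towards $o$. If $t>t_0$, it separates the incoming velocity from the direction away from $o$.
In either case, \eqref{e:angle} gives $\sin\varphi\le2e^{-|t-t_0|}$.

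Let $q$ be the point of $[\gamma(t),o]$ at distance $r(t_1)$ from $o$. Then
$$
\sinh d(q,H)=\sin\varphi\,\sinh d(q,\gamma(t))\le\sin\varphi\,\sinh|t-t_1|\le e^{-R}.
$$
Project the part of $\gamma$ between $t_1$ and $t$ radially to the sphere of radius $r(t_1)$ about $o$.
The projected path joins $\gamma(t_1)$ to $q$, and has speed at most $\sin\vartheta$. So
$d(\gamma(t_1),q)\le2e^{-R}$ by \eqref{e:angle}. Thus $H$ passes within $\varepsilon$ of $\gamma(t_1)$.

By Step 1, there are at most $N$ folds before time $t_0-R$, at most $N$ after time $t_0+R$, and at most
$N$ in any time interval of length $\varepsilon$. The total is at most $(2R/\varepsilon+3)N$.
\end{proof}

\subsection{Valences}
Let $A$ be the largest value of $a$, and let $\Omega=\{w\mid a(w)=A\}$. Theorem \ref{t:hyperbolic}
follows from the next two lemmas. The first is related to Springer's formula for $\mu$ (see
\cite{SX}).

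\begin{Lem} \label{l:valence}
If the $W$-graph is locally finite, then the number of neighbors in $\Omega$ of an element
$x\in\Omega$ is bounded independently of $x$.
\end{Lem}

\begin{proof}
By Proposition \ref{p:criterion}, the set $\Omega_1=\{z\in\Omega\mid\Delta(z)\le A+1\}$ is finite. It
contains all distinguished elements of $\Omega$; let $C_{\mathcal D}$ be the sum of their basis
elements. Under the identification in (A4), $C_{\mathcal D}^2$ becomes a finite linear combination
$\Psi$ of elements $t_{z'}$. By (A3) and (A4), $C_{y^{-1}}C_x$ becomes $t_{y^{-1}}\Psi t_x$ for all
$x,y\in\Omega$.

Suppose $\mu(x,y)\ne0$. By \eqref{e:pairing}, $v$ occurs in $\sum_zh_{y^{-1},x,z}\,p_{1,z}$. The
exponents in $h_{y^{-1},x,z}$ are at least $-A$, so $h_{y^{-1},x,z}\ne0$ for some $z\in\Omega_1$. Then
$t_z$ occurs in $t_{y^{-1}}t_{z'}t_x$ for one of the $t_{z'}$ in $\Psi$. By (A2) and positivity, $t_y$
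occurs in $t_{z'}t_xt_{z^{-1}}$. There are finitely many choices for $z$ and $z'$. So it suffices to
show that, for fixed $z$, the number of terms in $t_zt_x$ and in $t_xt_z$ is bounded independently of
$x$.

Let $N(w)=\sum_xp_{x,w}(1)>0$. This is the value at $C_w$ of the character $v\mapsto1$, $T_s\mapsto1$.
By positivity, the elements $y$ such that $t_y$ occurs in $t_zt_x$ satisfy $\sum_yN(y)\le N(z)N(x)$.
For each such $y$, (A2) shows that $t_x$ occurs in $t_{z^{-1}}t_y$, whence $N(x)\le N(z)N(y)$. So there
are at most $N(z)^2$ of them. The same argument applies to $t_xt_z$.
\end{proof}

\begin{Lem} \label{l:grazing}
There are elements of $\Omega$ which cover arbitrarily many elements of $\Omega$ in the Bruhat order.
\end{Lem}

\begin{proof}
Fix a point $p_0$ in the interior of a facet of $A_0$, and $\varepsilon>0$ such that only one wall
passes within $2\varepsilon$ of $p_0$. Choose $\delta>0$ with $1/\cos\delta<\cosh\varepsilon$. Say that
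a geodesic \emph{grazes} a wall $H$ if it crosses $H$ at an angle less than $\delta$, at a point within
$\varepsilon$ of the orbit $Wp_0$.

Fix $z\in\Omega$. The unit tangent vectors in the interior of $A_0$ whose rays meet the interior of
$zA_0$ form a nonempty open set. The geodesic flow on a hyperbolic manifold of finite volume is ergodic
\cite{Ho}. Apply this to a torsion-free subgroup of finite index in $W$. We obtain a ray from this open
set which avoids all intersections of two walls, and which grazes infinitely many walls. Its gallery
gives an infinite reduced word $s_1s_2\cdots$ beginning with a word for $z$.

Suppose the ray grazes $H$ at the point $p$, and that this crossing gives the letter $s_i$, with
$i>\ell(z)$. We claim that $s_1\cdots s_{i-1}s_{i+1}\cdots s_m$ is reduced for all $m>i$. Its gallery
is traced by the path which follows the ray to $p$ and then follows the reflection of the ray in $H$.
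This path does not cross $H$. If it crossed another wall twice, that wall would contain a point of each
of the two geodesic pieces, and hence the segment joining these points. The angle between the pieces at
$p$ exceeds $\pi-2\delta$. Comparison with the triangle having two ideal vertices shows that the distance
$d$ from $p$ to the segment satisfies $\cosh d\le1/\cos\delta$. So $d<\varepsilon$, which contradicts the
choice of $\varepsilon$. This proves the claim.

For large $m$, the element $s_1\cdots s_m$ therefore covers as many elements beginning with $z$ as we
wish. All these elements, and $s_1\cdots s_m$ itself, lie in $\Omega$ by (A1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyperbolic}]
If $x$ covers $y$, then $\mu(x,y)=1$. Now compare Lemmas \ref{l:valence} and \ref{l:grazing}.
\end{proof}

\section{The classification} \label{s:classification}

We now assemble the results of the preceding sections.

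\begin{Thm} \label{t:main}
For a Coxeter system $(W,S)$ of finite rank, the following are equivalent.
\begin{enumerate}
\item[(a)] The $W$-graph is locally finite.
\item[(b)] For each $k$, only finitely many $w\in W$ satisfy $\ell(w)-2\deg P_{1,w}\le k$.
\item[(c)] Each irreducible component of $W$ is finite or of type $\tilde A_1$, $\tilde A_2$ or
$\tilde G_2$.
\end{enumerate}
\end{Thm}

\begin{proof}
Proposition \ref{p:criterion} states that (a) and (b) are equivalent. Since $\Delta$ is additive on
direct products, we may assume that $W$ is irreducible.

Suppose (c) holds. If $W$ is finite there is nothing to prove. In type $\tilde A_1$ we have
$P_{1,w}=1$ for all $w$. Local finiteness in type $\tilde A_2$ is Wang's theorem
\cite[Corollary 6.12]{Wa2}, and in type $\tilde G_2$ it is Theorem \ref{t:G2}.

Suppose (c) fails. If $W$ is affine, apply Theorem \ref{t:nonlocal}. Otherwise the bilinear form of the
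geometric representation is not positive semidefinite. The $W$-graph of a standard parabolic subgroup is
an induced subgraph of that of $W$. So we may replace $S$ by a minimal subset on which the form is not
positive semidefinite; this subset is connected. The form is now nondegenerate. Indeed, if the radical
were nonzero, we could add an element of it to a vector of negative norm so as to make one coordinate
vanish, contradicting minimality. By \cite[\S6.8]{Hu}, $W$ is hyperbolic, and
Theorem \ref{t:hyperbolic} applies.
\end{proof}

\end{document}
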